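\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{f}[thm]{Fact}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\def\Ucal{\mathcal{U}}
\def\St{\operatorname{St}}
\def\Comp{\operatorname{Comp}_{\mathrm{COP}}}
\def\Unif{\operatorname{Unif}_{\mathrm{GCO}}}

\begin{document}

\title[Circularly ordered compactifications]{Circularly ordered compactifications: \\ a short proof by interval covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Megrelishvili recently described the circularly ordered compactifications of a generalized circularly ordered space by convex uniformities, identified the least of them, and extended group actions to them. We give a short self-contained proof of these results in full generality:
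\begin{itemize}
\item The order of a compactification is the closure of the given order in the space of distinct triples.
\item A single refinement shows that the finite open covers by intervals generate the least precompact convex uniformity. The compactness and minimality of Nov\'ak's completion come out as consequences.
\item Continuity of the extended actions is read off from the equivalence of $[a,gz,b]$ and $[g^{-1}a,z,g^{-1}b]$.
\end{itemize}
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Ordered compactifications of linearly ordered spaces have been understood since the work of Fedorchuk \cite{Fed} and Kaufman \cite{Kaufman}. Uniform structures adapted to a linear order are also classical; see \cite{Ban,Redfield,BM}. For circular orders, Nov\'ak \cite{Novak} constructed a completion by cuts, Megrelishvili \cite{Me-OrdSem} proved that completeness is equivalent to compactness, and G.B. Sorin \cite{Sorin24} described the lattice of all ordered compactifications.

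In \cite{Me}, Megrelishvili developed the uniform and equivariant theory. We collect the central results of that paper in one statement. Here COTS and GCOTS stand for (generalized) circularly ordered topological space, and COP for circular order preserving. All definitions are recalled below.

\begin{thm}[Megrelishvili] \label{t:main}
Let $X$ be a GCOTS.
\begin{enumerate}
\item Passing to the induced uniformity is an order isomorphism
\[
\Comp(X)\longrightarrow \Unif(X)
\]
from the proper COP compactifications of $X$ onto its compatible precompact convex uniformities. The inverse map is completion.
\item There is a least proper COP compactification $M$. Every other one maps onto $M$ by a unique continuous map fixing $X$, and this map is COP. If $X$ is a COTS, then $M$ is Nov\'ak's regular completion, and the star covers of finite cycles form a base of its uniformity on $X$.
\item Every separately continuous COP action of a topological group on $X$ extends to a jointly continuous COP action on $M$. If $X$ is a COTS, this applies to any group of order automorphisms with the pointwise topology, which is always a group topology.
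\item Let a topological group $G$ have an open subgroup $H$ with $H/H^\circ$ compact; for example, let $G$ be connected or locally compact. Suppose that the translations of a continuous COP action of $G$ on $X$ extend continuously to a proper COP compactification $K$. Then the extended action is jointly continuous, and all points of $K\setminus X$ have open stabilizers.
\end{enumerate}
\end{thm}

In the numbering of \cite{Me}, part (1) is Theorem 9.13. Part (2) consists of Theorems 8.4, 8.7, 9.5 and the existence statement of Proposition 9.9. Part (3) is Theorem 10.1 with Corollary 10.2, and part (4) is Theorems 10.4 and 10.5.

The proof in \cite{Me}, the only one known to us for the whole statement, starts from cuts. It uses Nov\'ak's completeness theorem and the compactness criterion of \cite{Me-OrdSem}, builds the factor maps onto Nov\'ak's completion by hand, and then derives the uniformity. Generalized spaces are reached through singular points and a least dense extension. Actions are extended in two stages, by a stabilizer lemma and by a proof of equiuniformity.

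We construct the uniformity first, directly on an arbitrary GCOTS, and none of these steps is then needed. The outside input is the textbook correspondence between compactifications and precompact uniformities (Fact \ref{f:classical}), together with van Dantzig's theorem for the locally compact example in (4).

\begin{itemize}
\item Section \ref{s:basic} fixes the terminology and proves two elementary lemmas.
\item Section \ref{s:convex} proves (1), by taking the closure of the order.
\item Section \ref{s:least} proves (2). The key is the cover \eqref{e:beta}, which has at most two members through each point. Minimality becomes an inclusion of uniformities.
\item Section \ref{s:actions} proves (3) and (4), and their linear versions. The proof of (4) takes place in $K$ itself and does not use $M$.
\item Section \ref{s:Helly} is independent of the rest. It records a direct proof of the selection theorem for functions of bounded variation, which is also announced in the abstract of \cite{Me}.
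\end{itemize}

Our contribution lies in the proofs only. The ideas that we retain from \cite{Me} are pointed out where they are used. A parallel theory for median algebras appears in \cite{Me-median}.

\section{Circular orders: basic properties} \label{s:basic}

A \emph{circular order} on $X$ is a set $R$ of triples of distinct points, written $[a,b,c]$, with the following properties. It is invariant under cyclic shifts. For distinct $a,b,c$ exactly one of $[a,b,c]$ and $[c,b,a]$ holds. Finally, $[a,b,c]$ and $[a,c,d]$ imply $[a,b,d]$.

Each $c\in X$ defines a linear order $\le_c$ with least element $c$, in which $x<_cy$ means $[c,x,y]$ for $x,y\ne c$. A triple belongs to $R$ exactly when one of its cyclic shifts is $<_c$-increasing \cite{Cech}. We assume that $|X|\ge3$. Smaller spaces are discrete and compact, and there is nothing to prove for them.

For $a\ne b$, the set $(a,b):=\{x:[a,x,b]\}$ is called an \emph{arc}. An \emph{interval} is one of the sets $(a,b)$, $[a,b)$, $(a,b]$, $[a,b]$, with \emph{ends} $a,b$, or a singleton $\{a\}$, with end $a$. A set $C$ is \emph{convex} if it contains $[a,b]$ or $[b,a]$ for all distinct $a,b\in C$. Intervals are convex.

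List a finite set $F\subseteq X$ in cyclic order as $a_1,\dots,a_n$, with indices modulo $n$; we always take $n\geq 3$. The \emph{$F$-arcs} $(a_i,a_{i+1})$ are pairwise disjoint, and their union is $X\setminus F$.

The arcs form a base of the \emph{interval topology} $\lambda_R$, and $(X,R,\lambda_R)$ is called a \emph{COTS}. A \emph{GCOTS} is a triple $(X,R,\tau)$ where the topology $\tau$ contains $\lambda_R$ and has a base of convex sets. Every subspace of a COTS is of this kind, since the trace of a convex set is convex.

A map $f$ between circularly ordered sets is \emph{COP} if
\begin{itemize}
\item[(i)] $[a,b,c]$ implies $[fa,fb,fc]$ whenever $fa,fb,fc$ are distinct;
\item[(ii)] the fibers of $f$ are convex.
\end{itemize}
The COP bijections of $X$ are its order automorphisms. They form the group $H_+(X)$.

The first lemma is standard; compare \cite[3.1, 3.2, 4.3]{Me}.

\begin{lem} \label{l:basic}
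Let $(X,R)$ be a circularly ordered set.
\begin{enumerate}
\item If $A,B,C$ are pairwise disjoint convex sets and $A\times B\times C$ meets $R$, then it is contained in $R$.
\item An interval with ends in $F$ contains every $F$-arc that it meets.
\item The topology $\lambda_R$ is Hausdorff, and $R$ is open in $(X,\lambda_R)^3$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Change one coordinate at a time. By cyclicity it suffices to treat the middle one. Let $a\in A$, $c\in C$ and $b,b'\in B$. If $[a,b,c]$ holds and $[a,b',c]$ fails, then $b<_ac<_ab'$. So $c\in(b,b')$ and $a\in(b',b)$, contrary to the convexity of $B$.

(2) This is clear for a singleton. For an interval with ends $a\neq b$ and an $F$-arc $J$, apply (1) to $\{a\},J,\{b\}$.

(3) Let $x\ne y$. After interchanging them if necessary, there is a point $q\in(y,x)$. If there is also a point $p\in(x,y)$, then $(q,p)$ and $(p,q)$ separate $x$ from $y$. Otherwise $(q,y)$ and $(x,q)$ do. So any three distinct points lie in pairwise disjoint arcs, and $R$ is open by (1).
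\end{proof}

\begin{lem} \label{l:base}
In a GCOTS $(X,R,\tau)$, the $\tau$-open intervals form a base of $\tau$.
\end{lem}
\begin{proof}
Let $W$ be a neighborhood of $x$. Choose an arc $(p,q)$ and an open convex set $U$ with $x\in U\subseteq W\cap(p,q)$. Since $p\notin U$, the set $U$ is convex in the linear order $\le_p$. Let $a$ be a point of $U$ below $x$, or $a=p$ if there is none. Let $b$ be a point of $U$ above $x$, or $b=q$ if there is none. The open set $U\cap(a,b)$ is one of $(a,b)$, $[x,b)$, $(a,x]$, $\{x\}$.
\end{proof}

\section{Convex uniformities and COP compactifications} \label{s:convex}

In Sections \ref{s:convex}--\ref{s:actions}, $X=(X,R,\tau)$ is a GCOTS. All compactifications are proper: a \emph{compactification} is a compact Hausdorff space $K$ containing $X$ as a dense subspace. We write $K\ge K'$ if a continuous map $K\to K'$ fixes $X$ pointwise. Such a map is unique and onto, and equivalent compactifications are identified. Closures are taken in $K$ or in its powers.

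A \emph{COP compactification} carries a circular order which extends $R$ and whose interval topology is the topology of $K$. Its arcs are written $(a,b)_K$. Arcs without a subscript are taken in $X$.

Uniformities are described by covers. A uniformity is \emph{precompact} if it has a base of finite covers, and \emph{convex} if it has a base of covers by convex sets. The traces on $X$ of the open covers of $K$ form a base of a uniformity $\Ucal_K$.

\begin{f}[{\cite[Sections 8.3, 8.4]{Eng}}] \label{f:classical}
For a Hausdorff space $X$, the map $K\mapsto\Ucal_K$ is an order isomorphism from the compactifications of $X$ onto its compatible precompact uniformities, ordered by inclusion. Its inverse is completion. A map $X\to X$ extends to a continuous map $K\to K$ if and only if it is $\Ucal_K$-uniformly continuous.
\end{f}

\begin{lem} \label{l:small}
Let $W$ be a neighborhood of $z$ in a compactification $K$. Every base of $\Ucal_K$ contains a cover $\alpha$ such that $A\subseteq W$ whenever $A\in\alpha$ and $z\in\overline A$.
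\end{lem}
\begin{proof}
Take a closed neighborhood $N\subseteq\operatorname{int}W$ of $z$, and let $\alpha$ refine the trace of $\{\operatorname{int}W,\ K\setminus N\}$.
\end{proof}

Together with Fact \ref{f:classical}, the next result proves Theorem \ref{t:main}(1). The use of three disjoint convex sets to orient a triple comes from \cite[Proposition 9.4]{Me}, which treats arbitrary convex uniformities by Cauchy filters.

\begin{thm} \label{t:convex}
A compactification $K$ of $X$ can be ordered as a COP compactification if and only if $\Ucal_K$ is convex. The order is then unique.
\end{thm}
\begin{proof}
Let $T\subseteq K^3$ be the open set of triples of distinct points, and put
\[
S:=T\cap\overline R.
\]
Suppose that $K$ is a COP compactification. Every open cover of $K$ is refined by a cover by arcs, so $\Ucal_K$ is convex. By Lemma \ref{l:basic}(3), the order of $K$ and its reverse are complementary open subsets of $T$. Since $X^3$ is dense, the order equals $S$.

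Conversely, let $\Ucal_K$ be convex. We first show that $S$ is open. Let $(z_1,z_2,z_3)\in S$, and choose pairwise disjoint neighborhoods $W_i$ of $z_i$. Lemma \ref{l:small} gives a convex uniform cover $\alpha_i$ for the pair $z_i,W_i$. This cover is refined by the trace of an open cover of $K$. So there are an open set $O_i$ and $A_i\in\alpha_i$ with
\[
z_i\in O_i\subseteq W_i,\qquad O_i\cap X\subseteq A_i.
\]
Then $O_i\subseteq\overline{A_i}$, and hence $A_i\subseteq W_i$. The product $O_1\times O_2\times O_3$ meets $R$, so $A_1\times A_2\times A_3\subseteq R$ by Lemma \ref{l:basic}(1). Taking closures gives $O_1\times O_2\times O_3\subseteq S$.

Thus both $S$ and $T\setminus S$ are open. Also $S\cap X^3=R$, because the reverse of $R$ is open in $X^3$. A failure of cyclicity, or of the ``exactly one'' axiom, is now an open condition on three points of $K$. By density it would occur in $X$, so both axioms hold for $S$. They force $b\ne d$ in the transitivity axiom. Its failure is therefore an open condition on four points, and is excluded in the same way.

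So $S$ is a circular order extending $R$, and its arcs are open in $K$. Its interval topology is Hausdorff and is coarser than the compact topology of $K$. Hence the two topologies coincide.
\end{proof}

We also need a special case of \cite[Lemma 8.1]{Me}.

\begin{lem} \label{l:COP}
Let $K,K'$ be COP compactifications of $X$. A continuous map $f\colon K\to K'$ which extends an order automorphism of $X$ is COP.
\end{lem}
\begin{proof}
The triples with $[u,v,w]$ and $[fw,fv,fu]$ form an open set which misses $X^3$. This set is empty, which gives (i). If (ii) fails, there are $u\neq v$ with $fu=fv=y$, and points $s\in(u,v)_K$, $t\in(v,u)_K$ outside the closed set $f^{-1}(y)$. By density we may take $s,t\in X$, so that $fs\ne ft$. Applying (i) to $[s,v,t]$ and $[t,u,s]$ gives both $[fs,y,ft]$ and $[ft,y,fs]$, a contradiction.
\end{proof}

\section{Interval covers and Nov\'ak's regular completion} \label{s:least}

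\begin{defin}
An \emph{interval cover} of $X$ is a finite cover by $\tau$-open intervals.
\end{defin}

Half-open intervals, closed intervals and singletons are allowed whenever they are $\tau$-open. This is why generalized spaces need no separate treatment. As usual, $\St(x,\beta)$ is the union of the members of $\beta$ containing $x$.

\begin{thm} \label{t:least}
The interval covers form a base of a compatible precompact convex uniformity $\mu$ on $X$. Moreover, $\mu\subseteq\Ucal_K$ for every COP compactification $K$.
\end{thm}
\begin{proof}
Let $F\subseteq X$ be finite. By Lemmas \ref{l:basic}(3) and \ref{l:base}, the points $a\in F$ lie in pairwise disjoint $\tau$-open intervals $U_a$, which may be taken arbitrarily small. Then
\begin{equation} \label{e:beta}
\beta:=\{U_a:a\in F\}\cup\{J: J \text{ is an $F$-arc}\}
\end{equation}
is an interval cover. Each point lies in at most one $U_a$ and in at most one $J$.

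Given interval covers $\alpha_1,\alpha_2$, let $F$ contain the ends of all their members. Take each $U_a$ inside a member of $\alpha_1$ and inside a member of $\alpha_2$. Fix $x\in X$ and $i\in\{1,2\}$. If $x$ lies in some $U_a$, choose $A\in\alpha_i$ containing $U_a$. Otherwise choose any $A\in\alpha_i$ containing $x$. By Lemma \ref{l:basic}(2), $A$ also contains the $F$-arc through $x$, if there is one. Hence
\[
\St(x,\beta)\subseteq A.
\]
So any two interval covers have a common barycentric refinement which is an interval cover. Two successive barycentric refinements give a star refinement, and therefore the interval covers form a base of a uniformity $\mu$.

By definition, $\mu$ is precompact and convex. It induces $\tau$, because its basic covers are $\tau$-open and $\St(a,\beta)=U_a$ for $a\in F$.

Now let $K$ be a COP compactification, and let $\alpha$ be an interval cover with all ends in $F$. For each $a\in F$ choose an open set $O_a\ni a$ of $K$ whose trace belongs to $\alpha$. These sets and the $F$-arcs of $K$ form an open cover of $K$. Its trace refines $\alpha$ by Lemma \ref{l:basic}(2). Thus $\alpha\in\Ucal_K$.
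\end{proof}

Let $M$ be the completion of $(X,\mu)$. By Theorems \ref{t:convex} and \ref{t:least} and Fact \ref{f:classical}, it is the least COP compactification of $X$. The factor maps onto $M$ are COP by Lemma \ref{l:COP}.

\begin{lem} \label{l:local}
Let $z\in M$. Suppose that $z\notin X$, or that $X$ is a COTS. Then the arcs $(a,b)_M\ni z$ with $a,b\in X$ form a local base at $z$.
\end{lem}
\begin{proof}
Let $W$ be a closed neighborhood of $z$. Since $(a,b)_M\subseteq\overline{(a,b)}$, it suffices to find $a,b\in X$ with $z\in(a,b)_M$ and $(a,b)\subseteq W$. For a point of a COTS $X$, this is the definition of the topology.

For $z\notin X$, take an interval cover $\alpha$ as in Lemma \ref{l:small}, with all ends in $F$. Then $z\in(a,b)_M$ for some $F$-arc $(a,b)$. This arc lies in a member $A$ of $\alpha$. So $z\in\overline A$, and $(a,b)\subseteq A\subseteq W$.
\end{proof}

\subsection*{Identification with the completion by cuts}

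\begin{defin}[Nov\'ak \cite{Novak}] \label{d:Novak}
A \emph{cut} of $X$ is a linear order on $X$ whose increasing triples belong to $R$. A \emph{gap} is a cut with no least and no greatest element. The \emph{regular completion} $\mathcal X_r$ consists of all gaps and all cuts $\le_x$, $x\in X$. In its circular order, $[L_1,L_2,L_3]$ means that
\[
L_1=A\oplus B\oplus D,\qquad L_2=B\oplus D\oplus A,\qquad L_3=D\oplus A\oplus B
\]
for a partition of $X$ into nonempty ordered blocks $A,B,D$, where $\oplus$ is the ordinal sum.
\end{defin}

The next theorem finishes the proof of Theorem \ref{t:main}(2). The completeness of $\mathcal X_r$ is not used in it.

\begin{thm} \label{t:Novak}
Let $X$ be a COTS.
\begin{enumerate}
\item For $z\in M$, let $L_z$ be the restriction of $\le_z$ to $X$. Then $z\mapsto L_z$ is an order isomorphism of $M$ onto $\mathcal X_r$, and hence a homeomorphism. Consequently, $x\mapsto{\le_x}$ is a dense topological embedding which makes $\mathcal X_r$ the least COP compactification of $X$.
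\item The \emph{star covers} $\mathcal C_F:=\{(a_{i-1},a_{i+1}):1\le i\le n\}$ of the finite cycles $F=\{a_1,\dots,a_n\}$ form a base of $\mu$.
\end{enumerate}
\end{thm}
\begin{proof}
(1) Let $u\neq v$ in $M$. Lemma \ref{l:local} gives $a,b\in X$ such that $(a,b)_M$ contains $v$ and misses $u$. Then $a\in[u,v)_M$ and $b\in(v,u]_M$. Therefore
\begin{equation} \label{e:meets}
\text{every half-open interval of $M$ meets $X$.}
\end{equation}
Let $z\notin X$. For each $x\in X$, a point of $X\cap[z,x)_M$ precedes $x$ in $L_z$, and a point of $X\cap(x,z]_M$ follows it. So $L_z$ is a gap, and the map takes values in $\mathcal X_r$.

For $u\ne v$, points $a\in X\cap[u,v)_M$ and $b\in X\cap[v,u)_M$ satisfy $a<_ub$ and $b<_va$. So the map is injective. If $[u,v,w]$, then the traces of $[u,v)_M$, $[v,w)_M$, $[w,u)_M$ are nonempty by \eqref{e:meets}, and these blocks witness $[L_u,L_v,L_w]$.

It remains to show that every gap $\le$ is attained. The arcs $(a,b)_M$ with $a,b\in X$ and $a<b$ are directed by inclusion. They cover $X$, and none of them equals $M$. By compactness some $z\in M$ lies in none of them. Then $z\notin X$, so $z\in(b,a)_M$ whenever $a<b$. This says that $a<_zb$, and thus $L_z$ is the given gap.

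(2) Every star cover is an interval cover. For the converse we add ends, as in \cite[Theorem 9.5]{Me}. Let $\alpha$ be an interval cover with all ends in $F_0$. Around each point of $F_0$ choose an arc contained in a member of $\alpha$. Add the ends of these arcs to $F_0$ to obtain $F$. If $a_i\in F_0$, then $(a_{i-1},a_{i+1})$ lies in the arc chosen around $a_i$. Otherwise it lies in an $F_0$-arc. So $\mathcal C_F$ refines $\alpha$.
\end{proof}

\section{Compactifications of order preserving actions} \label{s:actions}

An action is \emph{COP} if all its translations are order automorphisms. For such an action,
\begin{equation} \label{e:move}
gz\in(a,b)\iff[g^{-1}a,\,z,\,g^{-1}b].
\end{equation}
On the right-hand side, the group element acts only on the two ends.

\begin{lem} \label{l:move}
Let $G$ be a group with a topology in which inversion is continuous. Consider a COP action of $G$ on a COTS $K$.
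\begin{enumerate}
\item If the orbit maps of two distinct points $a,b$ are continuous, then $\{(g,z):gz\in(a,b)_K\}$ is open in $G\times K$.
\item If all orbit maps are continuous, then the action is jointly continuous.
\end{enumerate}
\end{lem}
\begin{proof}
By \eqref{e:move}, the set in (1) is the preimage of the order of $K$ under the continuous map $(g,z)\mapsto(g^{-1}a,z,g^{-1}b)$. The order is open by Lemma \ref{l:basic}(3). Assertion (2) follows because the arcs form a base.
\end{proof}

The following theorem and its corollary prove Theorem \ref{t:main}(3).

\begin{thm} \label{t:action}
Every separately continuous COP action of a topological group $G$ on $X$ extends to a jointly continuous COP action on $M$.
\end{thm}
\begin{proof}
Each translation permutes the interval covers, so it extends continuously to $M$. By density and Lemma \ref{l:COP}, the extensions form a COP action. The points of $X$ have continuous orbit maps by hypothesis.

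Let $z\in M\setminus X$. Its orbit lies in $M\setminus X$, where the arcs with ends in $X$ form local bases (Lemma \ref{l:local}). By Lemma \ref{l:move}(1), these arcs have open preimages under $g\mapsto gz$. So all orbit maps are continuous, and Lemma \ref{l:move}(2) applies.
\end{proof}

In particular $\mu$ is \emph{equiuniform}, as asserted in \cite[Theorem 10.1]{Me}: the translations are uniformly continuous, and each uniform cover is refined by $\{Vx:x\in X\}$ for some neighborhood $V$ of the identity. Indeed, fix an open cover of $M$. Cover $M$ by finitely many open sets $O_j$ such that $V_jO_j$ lies in one of its members for a neighborhood $V_j$ of the identity, and take $V=\bigcap_j V_j$.

\begin{cor} \label{c:pointwise}
If $X$ is a COTS, then every subgroup $G$ of $H_+(X)$ is a topological group in the pointwise topology. It acts jointly continuously on $X$ and on $\mathcal X_r$.
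\end{cor}
\begin{proof}
By \eqref{e:move}, the set $\{g:g^{-1}x\in(a,b)\}$ equals $\{g:[ga,x,gb]\}$, which is open. So inversion is continuous. By Lemma \ref{l:move}(2), the action on $X$ is jointly continuous. Hence $(g,h)\mapsto g(hx)$ is continuous for every $x$, which means that multiplication is continuous. Now apply Theorems \ref{t:action} and \ref{t:Novak}.
\end{proof}

\subsection*{Arbitrary COP compactifications}

We turn to Theorem \ref{t:main}(4). As usual, $H^\circ$ is the identity component of $H$. From \cite[Theorem 10.4]{Me} we keep the idea of finding a first point of an orbit and moving it by the group.

\begin{thm} \label{t:any}
Let $G$ be a topological group with an open subgroup $H$ such that $H/H^\circ$ is compact. Consider a continuous COP action of $G$ on $X$ whose translations extend continuously to a COP compactification $K$. Then every $z\in K\setminus X$ has an open stabilizer, and the action on $K$ is jointly continuous.
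\end{thm}
\begin{proof}
As before, the extensions form a COP action on $K$. Fix $z\in K\setminus X$ and put $P:=Hz\subseteq K\setminus X$. For distinct $a,b\in X$ let
\[
V(a,b):=\{h\in H: hz\in(a,b)_K\}.
\]
This set is open by Lemma \ref{l:move}(1), and so is its complement $V(b,a)$. Being clopen, it is the preimage of a closed subset of the compact space $H/H^\circ$.

Fix $c\in X$. The sets $V(c,b)$ form a chain, so by compactness some $h\in H$ belongs to all the nonempty ones. Put $w:=hz$, and suppose that $y\in P$ and $y<_cw$. A point $b\in X\cap(y,w)_K$ would give a nonempty set $V(c,b)$ not containing $h$. So $(y,w)_K$ misses $X$, and it is empty by density. Thus at most one point of $P$ precedes $w$. In particular, $P$ has a $\le_c$-least point $h_0z$, with $h_0\in H$.

The point $a:=h_0^{-1}c\in X$ satisfies $(a,z)_K\cap P=\varnothing$. The same argument for the reverse order gives $b\in X$ with $(z,b)_K\cap P=\varnothing$. Hence
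\[
b<_zy<_za\qquad\text{for all } y\in P\setminus\{z\}.
\]
If $P\ne\{z\}$, it follows that $P\cap(a,b)_K=\{z\}$, and the stabilizer of $z$ in $H$ is $V(a,b)$. If $P=\{z\}$, this stabilizer is $H$. In both cases it is open in $G$.

So the orbit maps of the points of $K\setminus X$ are locally constant, and Lemma \ref{l:move}(2) completes the proof.
\end{proof}

\begin{cor}
Let $G$ be connected or locally compact, with a continuous COP action on $X$. Under the isomorphism of Theorem \ref{t:main}(1), the COP compactifications to which the action extends jointly continuously correspond to the uniformities for which all translations are uniformly continuous.
\end{cor}
\begin{proof}
If $G$ is connected, take $H=G$. If $G$ is locally compact, then the totally disconnected locally compact group $G/G^\circ$ has a compact open subgroup, by van Dantzig's theorem \cite[Theorem 7.7]{HR}. Let $H$ be its preimage, so that $H^\circ=G^\circ$. Now use Fact \ref{f:classical} and Theorem \ref{t:any}.
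\end{proof}

\begin{remark}[Linear orders]
The linear versions stated in \cite[Section 10]{Me} follow as well. Let $L$ be a generalized linearly ordered space. Adjoin an isolated greatest point $\infty$, fixed by the group. With the associated circular order, $X=L\sqcup\{\infty\}$ is a GCOTS, and $\infty$ is isolated in each of its compactifications.

The map $Y\mapsto Y\sqcup\{\infty\}$ identifies the linearly ordered compactifications of $L$ with $\Comp(X)$. Its inverse deletes $\infty$ and uses $\le_\infty$. Indeed, in either direction the new interval topology is Hausdorff and coarser than the given compact topology, so the two agree. Hence Theorems \ref{t:action} and \ref{t:any} hold for $L$, with the least linearly ordered compactification in place of $M$.

For the interval topology on $L$, the proof of Corollary \ref{c:pointwise} works with rays in place of arcs, since $gx>a$ is equivalent to $x>g^{-1}a$. This manipulation is familiar for chains, and the linear case of that corollary goes back to Ovchinnikov \cite{Ovch} and B.V. Sorin \cite{Sorin22}.
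\end{remark}

\section{Functions of bounded variation} \label{s:Helly}

Let $X$ be a linearly ordered set and $(Y,d)$ a metric space. The \emph{variation} of $f\colon X\to Y$ is the supremum of the sums $\sum_{i<n}d(fx_i,fx_{i+1})$ over $x_1<\dots<x_n$. For a circular order one takes finite cycles and adds the term $d(fx_n,fx_1)$. Let $BV_r(X,Y)$ be the set of maps of variation at most $r$.

In \cite[Theorems 12.11 and 12.14]{Me}, the next result is derived from ordered compactifications and Rosenthal's dichotomy. Classical ingredients suffice. The case of increasing functions is due to Fuchino and Plewik \cite{FP}, and we claim no novelty for that step.

\begin{thm}
If $X$ is linearly or circularly ordered and $Y$ is a compact metric space, then $BV_r(X,Y)$ is sequentially compact in the pointwise topology.
\end{thm}
\begin{proof}
A bound on the variation passes to pointwise limits, so we only need convergent subsequences. Replacing a circular order by a cut $\le_c$ does not increase the variation. We may thus assume that $X$ is linearly ordered.

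First let $u_n\colon X\to\mathbb R$ be increasing and uniformly bounded. For each rational $q$, the initial segments $\{x:u_n(x)<q\}$ are totally ordered by inclusion, so every subsequence of them has a monotone subsequence. Along a diagonal subsequence, each statement $u_n(x)<q$ is eventually true or eventually false. Hence this subsequence converges at every $x$.

Now let $f_n\in BV_r(X,Y)$ and $y\in Y$. Put $\varphi_n(x):=d(y,f_nx)$, and let $v_n(x)$ be the variation of $\varphi_n$ on $\{t:t\le x\}$. Both $v_n$ and $v_n-\varphi_n$ are increasing and uniformly bounded. Another diagonal argument gives a subsequence along which $d(y,f_nx)$ converges for all $x$ and for all $y$ in a countable dense subset of $Y$. Along it, each sequence $f_nx$ has only one cluster point in the compact space $Y$, and so it converges.
\end{proof}

\end{document}
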